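\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\K{\mathcal{K}}\def\ZZ{\mathcal{Z}}\def\B{\mathfrak{B}}\def\m{\mathfrak{m}}
\def\G{\Gamma}\def\e{\varepsilon}\def\id{\mathbf{1}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[Quasi-stationary distributions for 2D Navier--Stokes equations]{Quasi-stationary distributions for 2D stochastic Navier--Stokes equations driven by a degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Navier--Stokes equations on the torus with a white noise acting on finitely many, for instance four, Fourier modes. The solution is killed when its energy, its enstrophy or a linear observable crosses a given level. The viscosity and the smooth steady force are arbitrary.

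First, we prove a dichotomy for every initial vorticity. Either the survival probability decays faster than any exponential, or it is asymptotic to $ct^ke^{-\lambda t}$ and the law conditioned on survival converges to a quasi-stationary distribution. No irreducibility is assumed.

Second, we prove a Ruelle--Perron--Frobenius type theorem, with uniqueness and exponential convergence, for the exterior of any energy ball, for half-spaces transversal to the noise, and for all large energy or enstrophy balls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ergodic theory of the 2D Navier--Stokes equations with a few randomly forced modes goes back to Hairer and Mattingly \cite{HM06,HM08}. Large deviations from the invariant measure were obtained by Nersesyan, Peng and Xu \cite{NPX}, and for a periodic force by Liu and Lu \cite{LL}. These results concern trajectories that run forever. Often, however, a flow is watched only until some event occurs, such as a return to the laminar state or the first extreme value of the energy. Such lifetimes are commonly fitted by exponential laws, see for example \cite{Hof}. This presumes that the flow, conditioned on survival, reaches a statistical equilibrium.

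This paper proves that it does. We know of no earlier result on quasi-stationary distributions for the Navier--Stokes equations with degenerate noise. Simplified statements are given in Theorems \ref{A} and \ref{B}, and the precise setting in Section \ref{sec2}.

On $\mathbb T^2=\R^2/2\pi\Z^2$ consider the vorticity equation
\begin{equation}\label{NS}
dw_t=\big(\nu\Delta w_t-B(w_t,w_t)+f\big)dt+Q\,dW_t,\qquad w_0=w\in H.
\end{equation}
Here $H$ is the space of mean zero functions in $L^2(\mathbb T^2)$, $B(w,w')=(\K w)\cdot\nabla w'$ with $\K$ the Biot--Savart operator, $\nu>0$, and $f\in H$ is smooth. The range $E$ of $Q$ is spanned by finitely many Fourier modes, which satisfy the H\"ormander condition \eqref{Hor}. We write $\|w\|_s=\|(-\Delta)^{s/2}w\|$, so that $\|w\|_0^2$ is the enstrophy and $\|w\|_{-1}^2$ is the energy. The domains of main interest are
\begin{equation}\label{domains}
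\{\|w-w_*\|_s<R\}\quad(s=0,-1),\qquad \{\|w-w_*\|_{-1}>R\},\qquad\{\la\psi,w\ra<c\},
\end{equation}
where $R>0$, $c\in\R$, $w_*$ and $\psi$ are smooth, and $\psi$ is not orthogonal to $E$. For such a domain $D$, let $\tau=\inf\{t\ge0:w_t\notin D\}$ and
\begin{equation}\label{killed}
T_t\phi(w)=\E_w[\phi(w_t);\,\tau>t],\qquad w\in D.
\end{equation}
This is the Feynman--Kac operator of the potential equal to $0$ on $D$ and to $-\infty$ outside. A probability measure $\G$ on $D$ is a \emph{quasi-stationary distribution} (QSD) of rate $\lambda$ if $\G T_t=e^{-\lambda t}\G$ for all $t\ge0$.

\medskip\noindent\textbf{Yaglom limits from every initial vorticity}\medskip

\begin{thm}[Yaglom Limit]\label{A}
Let $D$ be any of the domains \eqref{domains} and $w\in D$. Either $t^{-1}\log\P_w(\tau>t)\to-\infty$, or there are $c,\lambda>0$, an integer $k\ge0$ and a QSD $\G$ of rate $\lambda$ such that
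\[
\P_w(\tau>t)\sim c\,t^ke^{-\lambda t},\qquad \P_w(w_t\in\cdot\mid\tau>t)\to\G\quad\text{weakly}.
\]
The second alternative holds for every $w$ if $D=\{\|w\|_s<R\}$ with $R>\|f\|_s/\nu$.
\end{thm}

Theorem \ref{A} is contained in Theorem \ref{yaglom}. We start from the scheme used in \cite{LL} for Feynman--Kac operators. It combines a growth condition, irreducibility and a uniform Feller property. The last is obtained by compensating a change of the initial vorticity by a change of the noise, with a residual small enough to beat the effect of the potential. For \eqref{killed} the last two ingredients break down. The gradient estimates of \cite{LL,NPX} involve the derivative of the potential, and their irreducibility estimates involve its infimum.

To recover the uniform Feller property, we show that a trajectory is polynomially unlikely to graze $\partial D$. The noise may be tangent to $\partial D$, but only on a set that the solution avoids. A finite change of the noise then gives a H\"older estimate, with a weight that blows up at $\partial D$, and $T_1$ turns out to be a compact operator. Irreducibility is not needed for Theorem \ref{A}, because compactness and positivity already exclude oscillations at the leading order.

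\medskip\noindent\textbf{Ruelle--Perron--Frobenius type theorem for the killed operators}\medskip

\begin{thm}[RPF Type Theorem]\label{B}
Let $D$ be the exterior of an energy ball or a half-space as in \eqref{domains}, or let $D=\{\|w\|_s<R\}$ with $s\in\{0,-1\}$ and $R$ large enough. There are $\lambda,\beta>0$, a QSD $\G$ and a continuous function $h>0$ such that, for bounded Lipschitz $\phi$ and $w\in D$,
\[
e^{\lambda t}T_t\phi(w)=\G(\phi)h(w)+O(e^{-\beta t}).
\]
The QSD is unique among those with a Gaussian moment. For balls it is unique without restriction.
\end{thm}

Theorem \ref{B} is contained in Theorem \ref{rpf}. The controls of Agrachev and Sarychev \cite{AS} make large excursions. We show that they can be kept inside a half-space, which settles the first two cases. They need not fit inside a ball. There we use instead that our compactness estimate is uniform in the radius.

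We close with earlier work on killed processes; see \cite{CMS} for background. The general criteria of Champagnat and Villemonais \cite{CV} use a local minorization of the transition kernel. Those of Guillin, Nectoux and Wu \cite{GNW} use the strong Feller property. Degenerate processes in finite dimension are treated in \cite{LRR,BCOV,BGNW}, and reaction-diffusion equations with non-degenerate noise in \cite{Ad}. For \eqref{NS}, the works \cite{HM06,HM08} provide only an asymptotic form of the strong Feller property, so these criteria cannot be applied on that basis. Soft killing, by a regular potential, is studied in Wasserstein distance in \cite{CSV}. For fluid models it is covered by the multiplicative ergodic theorems of \cite{JNPS,NPX,LL} and, for the Boussinesq system, \cite{WHZ}. These are the results closest to ours, and they require a bounded potential. Polynomial factors $t^k$ are a known feature of reducible killed processes \cite{CV2}.

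\medskip\centerline{\textbf{Notations}}
\begin{itemize}
\item $\|\cdot\|=\|\cdot\|_0$, and $\mu(\phi)=\int\phi\,d\mu$. We also view $T_t$ as a kernel acting on measures from the right.
\item $\widetilde B(w,w')=B(w,w')+B(w',w)$ and $E_k=\operatorname{span}\{\cos k\cdot x,\ \sin k\cdot x\}$.
\item $V(w)=e^{\eta\|w\|^2}$, where $\eta\in(0,\eta_0/4]$ is fixed and $\eta_0$ is from Proposition \ref{bounds}.
\item $X\lesssim Y$ means that for every $\delta>0$ one has $X\le C_\delta e^{\delta\|w\|^2}Y$, where $w$ is the initial vorticity.
\end{itemize}

\section{Settings and main results}\label{sec2}

Let $\ZZ\subset\Z^2\setminus\{0\}$ be finite and symmetric. Put $E=\sum_{k\in\ZZ}E_k$ and $d=\dim E$, and let $\Pi$ be the orthogonal projection onto $E$. In \eqref{NS}, $Q:\R^d\to E$ is an isomorphism and $W$ is a standard Brownian motion in $\R^d$.

Let $\ZZ_\infty\supset\ZZ$ be the smallest set that contains $k+l$ whenever $k\in\ZZ$ and $l\in\ZZ_\infty$ are non-parallel with $|k|\ne|l|$. We assume throughout that
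\begin{equation}\label{Hor}
\ZZ_\infty=\Z^2\setminus\{0\}.
\end{equation}
This is the condition of \cite{HM06}, and $\ZZ=\{\pm(1,0),\pm(1,1)\}$ satisfies it. It implies $d\ge4$. A computation in Fourier variables gives, for non-parallel $k,l$ with $|k|\ne|l|$,
\begin{equation}\label{bracket}
B(e,e)=0\quad(e\in E_k),\qquad\operatorname{span}\widetilde B(E_k,E_l)=E_{k+l}+E_{k-l}.
\end{equation}

\subsection{Admissible domains}
Let $U\in C^2(H)$ have a bounded second derivative and take both signs. For $t>0$, It\^o's formula gives $dU(w_t)=b(w_t)dt+\sigma(w_t)\cdot dW_t$, where
\[
\sigma=Q^*\nabla U,\qquad b(w)=\la\nabla U(w),\nu\Delta w-B(w,w)+f\ra+\tfrac12\operatorname{tr}\big(Q^*D^2U(w)Q\big).
\]
We call $D=\{U<0\}$ \emph{admissible} if there are $C,c>0$ and $a\in E$ such that, for all smooth $w$,
\begin{equation}\label{adm}
b(w)\le C(1+\|w\|)^3,\qquad|\sigma(w)|\ge c\min\{1,\|\Pi w-a\|\}.
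\end{equation}
The domains \eqref{domains} are admissible, with $U=\pm(\|w-w_*\|_s^2-R^2)$ or $U=\la\psi,w\ra-c$. For the first inequality, use that $B(w,w)$ is orthogonal to $w$ and to $\Delta^{-1}w$, and that $|\la B(w,w),\psi\ra|\le C_\psi\|w\|^2$ for smooth $\psi$. For the second, take $a=\Pi w_*$ in the quadratic cases; in the linear case $\sigma$ is a non-zero constant.

Set
\[
\varrho=\min\{1,|U|\},\qquad\m=V\varrho^{-\kappa},\qquad\kappa=2^{-6},\qquad\alpha=2^{-15}.
\]
Let $\B$ be the Banach space of functions on $D$ with finite norm
\[
\|\phi\|_\B=\max\Big\{\sup_{w}\frac{|\phi(w)|}{\m(w)},\ \sup_{w\ne w'}\frac{|\phi(w)-\phi(w')|}{\|w-w'\|^\alpha(\m(w)+\m(w'))}\Big\}.
\]
Its elements are continuous. It contains the bounded Lipschitz functions and $V^\gamma$ for $0<\gamma<1$, and its real part is stable under $\phi\mapsto\phi^+$.

\subsection{Main theorems}

\begin{theorem}\label{yaglom}
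Let $D$ be admissible and let $\mu$ be a probability measure on $D$ with $\mu(V)<\infty$.
\begin{enumerate}
\item Either $t^{-1}\log\P_\mu(\tau>t)\to-\infty$, or there are $c,\lambda>0$, an integer $k\ge0$ and a QSD $\G$ of rate $\lambda$ with $\G(\m)<\infty$ such that
\[
\big|t^{-k}e^{\lambda t}\mu T_t\phi-c\,\G(\phi)\big|\le Ct^{-1}\|\phi\|_\B,\qquad t\ge2,\ \phi\in\B.
\]
If $k=0$, then $t^{-1}$ can be replaced by $e^{-\beta t}$ for some $\beta>0$.
\item For every $\Lambda>0$, the QSDs with $\G(V)<\infty$ and rate at most $\Lambda$ span a finite dimensional space.
\item If $D=\{\|w\|_s<R\}$ with $s\in\{0,-1\}$ and $R>\|f\|_s/\nu$, the second alternative in (1) holds. If moreover $f=0$ and $\mu=\delta_0$, then $k=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rpf}
There is $R_0>0$, depending on $\nu,f,Q$, with the following property. Let $D$ be
\begin{enumerate}
\item[(a)] the exterior of an energy ball as in \eqref{domains}, or
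\item[(b)] a half-space as in \eqref{domains}, or
\item[(c)] a ball $\{\|w\|_s<R\}$ with $s\in\{0,-1\}$ and $R\ge R_0$.
\end{enumerate}
Then there are $\lambda,\beta>0$, a QSD $\G$ of rate $\lambda$ with $\G(\m)<\infty$, and a strictly positive $h\in\B$ with $T_th=e^{-\lambda t}h$ and $\G(h)=1$, such that
\begin{equation}\label{gap}
\big|e^{\lambda t}T_t\phi(w)-\G(\phi)h(w)\big|\le Ce^{-\beta t}\|\phi\|_\B V(w),\qquad t\ge2,\ w\in D,\ \phi\in\B.
\end{equation}
The measure $\G$ is the only QSD with $\G(V)<\infty$. In case (c) it is the only QSD, and the conditioned law converges to it exponentially fast from every initial law on $D$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The first alternative of Theorem \ref{yaglom} does occur. Let $D=\{\|w\|<R\}$ and let $e$ be an unforced mode. Before time $\tau$ we have $\frac d{dt}\la w_t,e\ra\ge\la f,e\ra-C_e(R+R^2)$. If $\la f,e\ra$ is large, then $\tau$ is bounded and there is no QSD.
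\item A moment condition is natural for uniqueness in unbounded domains. The Ornstein--Uhlenbeck process on a half-line already has a continuum of QSDs \cite{CMS}.
\item We do not prove uniqueness for balls of radius below $R_0$, where we obtain only Theorem \ref{yaglom}. Also, \eqref{adm} excludes observables that depend on unforced modes alone.
\end{enumerate}
\end{remark}

\section{Compactness of the killed operators}\label{sec3}

Subsection \ref{s31} estimates the probability of grazing the boundary. Subsection \ref{s32} proves the uniform Feller property, and Subsection \ref{s33} turns it into an expansion of $T_t$. The constants in the first two subsections depend on $U$ only through $\nabla U$. In particular they are the same for all the functions $\|w\|_s^2-R^2$, $R>0$.

We use the random variable $M$ of Proposition \ref{bounds}, all of whose moments are $\lesssim1$. By \eqref{smooth} and the bound $|b(w)|\le C(1+\|w\|_2)^3$,
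\begin{equation}\label{bbound}
\E\sup_{t_0\le s\le2}|b(w_s)|\lesssim t_0^{-3},\qquad0<t_0\le1.
\end{equation}

\subsection{Estimates near the boundary}\label{s31}

\begin{lemma}\label{boundary}
Let $t\in[1,2]$ and $\e,t_0\in(0,1]$. Then
\begin{align}
\P_w\big(|U(w_t)|\le\e\big)&\lesssim\e^{1/8},&&w\in H,\label{b1}\\
\P_w\Big(\max_{s\le t_0}U(w_s)\ge-\varrho(w)/2\Big)&\lesssim t_0^{1/2}/\varrho(w),&&w\in D,\label{b2}\\
\P_w\Big(\big|\max_{s\le t}U(w_s)\big|\le\e\Big)&\lesssim\e^{1/64}/\varrho(w),&&w\in D.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
{\it Step 1: The noise stays transversal.} We show that for $r>0$,
\begin{equation}\label{polar}
\P_w\Big(\min_{t_0\le s\le2}|\sigma(w_s)|\le r\Big)\lesssim r/t_0.
\end{equation}
The process $x_s=Q^{-1}(\Pi w_s-a)$ satisfies $dx_s=c_s\,ds+dW_s$ with $|c_s|\le CM^2$. Apply It\^o's formula to $(|x|^2+\e)^{1/2}$, whose gradient is bounded by $1$ and whose Laplacian is at least $(d-1)(|x|^2+\e)^{-1/2}$. Letting $\e\to0$ gives $\E\int_0^2|x_s|^{-1}ds\lesssim1$. So there is a deterministic $t_1\in[t_0/2,t_0]$ with $\E|x_{t_1}|^{-1}\lesssim1/t_0$.

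Since $d\ge4$, we have $\Delta|x|^{-1}\le-|x|^{-3}$ away from the origin. The drift of $|x_s|^{-1}$ is therefore at most
\[
-\tfrac12|x_s|^{-3}+|c_s||x_s|^{-2}\le C|c_s|^3.
\]
Stopping at the first time after $t_1$ at which $|x_s|\le r$, we get
\[
r^{-1}\P\Big(\min_{t_1\le s\le2}|x_s|\le r\Big)\le\E|x_{t_1}|^{-1}+C\E M^6\lesssim1/t_0.
\]
Now \eqref{polar} follows from \eqref{adm}.

{\it Step 2: Proof of \eqref{b1}.} We may assume $\e\le1/2$. Write
\[
U(w_t)=U(w_{t-\e})+\sigma(w_{t-\e})\cdot(W_t-W_{t-\e})+\mathcal R.
\]
By \eqref{smooth}, $\E\|w_s-w_{t-\e}\|^2\lesssim\e$ for $s\in[t-\e,t]$. As $\sigma$ is Lipschitz, this and \eqref{bbound} give $\E|\mathcal R|\lesssim\e$. Given the past at time $t-\e$, the middle term is Gaussian with standard deviation $|\sigma(w_{t-\e})|\e^{1/2}$. Hence
\[
\P(|U(w_t)|\le\e)\le\P(|\mathcal R|>\e^{3/4})+\P(|\sigma(w_{t-\e})|\le\e^{1/8})+\frac{C\e^{3/4}}{\e^{1/8}\e^{1/2}}\lesssim\e^{1/8}.
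\]

{\it Step 3: Proof of \eqref{b2}.} By \eqref{adm}, for $s\le t_0$,
\[
U(w_s)\le-\varrho(w)+CM^3t_0+\max_{u\le t_0}\Big|\int_0^u\sigma\cdot dW\Big|.
\]
The last two terms have expectation $\lesssim t_0^{1/2}$, and Markov's inequality applies.

{\it Step 4: Proof of \eqref{b3}.} We may assume $\e\le\varrho(w)/2$, since otherwise the bound is trivial. Put $t_0=\e^{1/32}$, $r=\e^{1/16}$ and $L=\e^{-1/8}$. Let $\mathcal G$ be the event that $U(w_s)<-\e$ on $[0,t_0]$, and that $|\sigma(w_s)|\ge r$ and $|b(w_s)|\le L$ on $[t_0,2]$. By \eqref{b2}, \eqref{polar} and \eqref{bbound},
\[
\P(\mathcal G^c)\lesssim t_0^{1/2}/\varrho(w)+r/t_0+t_0^{-3}/L\lesssim\e^{1/64}/\varrho(w).
\]
Let $\varsigma$ be the first time at which $U(w_s)=-\e$. On the intersection of $\mathcal G$ with the event in \eqref{b3}, we have $t_0\le\varsigma\le t$, and there are two cases.

Suppose $\varsigma\le t-\e$. Then the martingale $u\mapsto\int_\varsigma^{\varsigma+u}\sigma\cdot dW$ stays below $(2+L)\e$ on $[0,\e]$, while its quadratic variation reaches $r^2\e$. By the Dambis--Dubins--Schwarz theorem and the reflection principle, this has probability at most $C(2+L)\e/(r\e^{1/2})\le C\e^{5/16}$.

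Suppose $\varsigma>t-\e$. Then $|U(w_t)|\le\e+\mathcal O$, where $\mathcal O$ is the oscillation of $U(w_s)$ on $[t-\e,t]$. We have $\E\mathcal O\lesssim\e^{1/2}$. By \eqref{b1}, this case has probability at most
\[
\P(\mathcal O>\e^{1/4})+\P(|U(w_t)|\le2\e^{1/4})\lesssim\e^{1/32}.\qedhere
\]
\end{proof}

\subsection{Growth condition and uniform Feller property}\label{s32}

Fix $\gamma$ with $\max\{1/2,e^{-\nu}\}<\gamma<1$, and define the compact sets
\[
K_N=\{x\in D:\ \|x\|_1\le N,\ \varrho(x)\ge1/N\},\qquad N\ge1.
\]
Let $t\in[1,2]$. By \eqref{b1}, $\E\varrho(w_t)^{-4\kappa}\lesssim1$. Together with \eqref{expmom} and the Cauchy--Schwarz inequality, this gives the growth condition
\begin{equation}\label{growth}
\|\m(w_t)\|_{L^2}\lesssim V(w)^{e^{-\nu}},\qquad T_t\m\le CV^\gamma.
\end{equation}
By \eqref{smooth} and \eqref{b1}, $\P(w_1\in D\setminus K_N)\lesssim N^{-1/8}$. Hence
\begin{equation}\label{tight}
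T_1(\m\id_{D\setminus K_N})\le CN^{-1/16}V^\gamma.
\end{equation}

\begin{proposition}[Uniform Feller Property]\label{feller}
The operators $T_t$, $t\in[1,2]$, are uniformly bounded on $\B$. For every $\e>0$ there is $N$ such that
\begin{equation}\label{LY}
\|T_1\phi\|_\B\le\e\|\phi\|_\B+N\sup_{K_N}|\phi|,\qquad\phi\in\B.
\end{equation}
The number $N$ can be kept fixed when a constant is added to $U$.
\end{proposition}

\begin{proof}
We may assume $\|\phi\|_\B=1$. The perturbation of the noise in Step 2 is in the spirit of Bismut \cite{Bi}, and plays the role of the Malliavin control in \cite{HM06,NPX,LL}.

{\it Step 1: Comparison of two trajectories.} Let $X$ be the solution from $w\in D$, and let $X'$ be another continuous process in $H$. Let $G$ and $G'$ be the indicators that $X$ and $X'$ stay in $D$ on $[0,t]$. By the definition of the norm,
\begin{equation}\label{two}
\big|\E[\phi(X_t)G-\phi(X'_t)G']\big|\le\|\m(X_t)+\m(X'_t)\|_{L^2}\Big(\|X_t-X'_t\|_{L^2}^\alpha+\P(G\ne G')^{1/2}\Big).
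\end{equation}
Put $\mathcal D=\max_{s\le t}|U(X_s)-U(X'_s)|$ and suppose that $\E\mathcal D\lesssim\theta$ for some $\theta\in(0,1]$. If $G\ne G'$, then $|\max_{s\le t}U(X_s)|\le\mathcal D$. So \eqref{b3} gives
\[
\P(G\ne G')\le\P(\mathcal D>\theta^{1/2})+\P\big(|\max_{s\le t}U(X_s)|\le\theta^{1/2}\big)\lesssim\theta^{1/128}/\varrho(w).
\]
Since a probability is at most $1$ and $\kappa/256=2\alpha$, it follows that
\begin{equation}\label{GG}
\P(G\ne G')^{1/2}\le\P(G\ne G')^{\kappa/2}\lesssim\varrho(w)^{-\kappa/2}\theta^{2\alpha}.
\end{equation}

Now let $w'\in D$ with $\theta=\|w-w'\|\le1$, and let $X'$ be the solution from $w'$ with the same noise. By \eqref{lin}, applied along the segment from $w$ to $w'$, every $L^p$ norm of $\max_{s\le2}\|X_s-X'_s\|$ is $\lesssim\theta$. In particular $\E\mathcal D\lesssim\theta$. Then \eqref{growth}, \eqref{two} and \eqref{GG} give
\begin{equation}\label{crude}
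|T_t\phi(w)|\le CV(w)^\gamma,\qquad|T_t\phi(w)-T_t\phi(w')|\le C\m(w)^\gamma\theta^\alpha.
\end{equation}
Pairs at distance more than $1$ are controlled by the first bound. So $T_t$ is bounded on $\B$.

{\it Step 2: A gain at small distances.} We claim that for each $N_1$,
\begin{equation}\label{little}
|T_1\phi(w)-T_1\phi(w')|=o(\|w-w'\|^\alpha)\qquad\text{as }\|w-w'\|\to0,
\end{equation}
uniformly over $\m(w)\le N_1$, $w'\in D$, $\|\phi\|_\B\le1$, and the additive constant in $U$.

It suffices to consider sequences $\phi_n$, $w^n$ and $w^n+\theta_n\xi^n$, with $\|\xi^n\|=1$ and $\theta_n\to0$. The constant in $U$ may also depend on $n$. The bound $\m(w^n)\le N_1$ keeps $\|w^n\|$ and $1/\varrho(w^n)$ bounded. After extraction, $w^n\rightharpoonup\bar w$ and $\xi^n\rightharpoonup\xi$ weakly in $H$. Let $J=J_{0,1}$ and $A=A_1$ be the linearizations of Appendix \ref{appA}, taken along the solution from $\bar w$.

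Let $(g_j)$ be an orthonormal basis of $L^2([0,1];\R^d)$ and put $\zeta_j=\int_0^1g_j\cdot dW$. Consider the random controls
\[
v=\sum_{j\le p}F_j(\zeta_1,\dots,\zeta_p)g_j,\qquad p\ge1,\quad F_j\in C_b^\infty(\R^p).
\]
If $Y\in L^2(\Omega;H)$ is orthogonal to every such $Av$, then $\la Y,Ag_j\ra=0$ almost surely for all $j$. Hence $Y=0$ by Proposition \ref{dense}. So, given $\e>0$, we can fix $v$ with
\[
\|J\xi-Av\|_{L^2}<\e.
\]
After a cut-off we may assume that the $F_j$ have compact support.

For small $\theta$, the map $\zeta\mapsto\zeta-\theta F(\zeta)$ is a diffeomorphism of $\R^p$ equal to the identity outside a compact set. The law of $W^\theta=W-\theta\int_0^\cdot v$ therefore has density $1+O(\theta)$, uniformly, with respect to the Wiener measure.

Let $X^n$ be the solution from $w^n$ driven by $W$. Let $\widetilde X^n$ be the solution from $w^n+\theta_n\xi^n$ driven by $W^{\theta_n}$. Denote their survival indicators on $[0,1]$ by $G^n$ and $\widetilde G^n$. By the density bound and \eqref{growth},
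\[
T_1\phi_n(w^n+\theta_n\xi^n)=\E[\phi_n(\widetilde X^n_1)\widetilde G^n]+O(\theta_n).
\]
For large $n$ we also have $\|\m(X^n_1)+\m(\widetilde X^n_1)\|_{L^2}\le C(N_1)$, with a constant independent of $v$. Moreover,
\[
\widetilde X^n_s-X^n_s=\theta_n\int_0^1\big(J^{n,u}_{0,s}\xi^n-A^{n,u}_sv\big)\,du,
\]
where the linearizations are taken at $(w^n+u\theta_n\xi^n,W^{u\theta_n})$. By \eqref{lin} and the density bound, the maximum over $s$ of the integrand is bounded in every $L^q(\Omega)$, uniformly in $n$ and $u$. So \eqref{GG} applies, and $\P(G^n\ne\widetilde G^n)^{1/2}=O(\theta_n^{2\alpha})$.

At $s=1$ the integrand converges almost surely to $J\xi-Av$, by Proposition \ref{bounds}(4). Hence $\limsup\theta_n^{-1}\|\widetilde X^n_1-X^n_1\|_{L^2}\le\e$. Now \eqref{two} yields
\[
\limsup_{n\to\infty}\theta_n^{-\alpha}\big|T_1\phi_n(w^n+\theta_n\xi^n)-T_1\phi_n(w^n)\big|\le C(N_1)\e^\alpha.
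\]
As $\e$ is arbitrary, \eqref{little} follows.

{\it Step 3: Proof of \eqref{LY}.} By \eqref{tight},
\[
S:=\sup_D|T_1\phi|/\m\le\sup_{K_N}|\phi|+CN^{-1/16}.
\]
Consider the difference quotient in the norm of $T_1\phi$, at a pair with $\|w-w'\|=\theta$.
\begin{itemize}
\item If $\theta\le1$ and $\m(w)>N_1$, it is at most $CN_1^{\gamma-1}$ by \eqref{crude}. Fix $N_1$ so that this is at most $\e$.
\item If $\theta\le\theta_0$ and $\m(w)\le N_1$, it is at most $\e$ by \eqref{little}, for a suitable $\theta_0\le1$.
\item If $\theta>\theta_0$, it is at most $\theta_0^{-\alpha}S$.
\end{itemize}
Taking $N$ large completes the proof.
\end{proof}

\subsection{Spectral expansion}\label{s33}

\begin{corollary}\label{expansion}
The operator $T_1$ is compact on $\B$. For every $\Lambda>0$ there are finitely many distinct $z_j\in\mathbb C$ with $\operatorname{Re}z_j\le\Lambda$, and operator valued polynomials $p_j$, such that in operator norm
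\begin{equation}\label{exp}
T_t=\sum_je^{-z_jt}p_j(t)+O(e^{-\Lambda t}),\qquad t\ge1.
\end{equation}
The numbers $e^{-z_j}$ are the eigenvalues of $T_1$ of modulus at least $e^{-\Lambda}$.
\end{corollary}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a bounded sequence in $\B$ has a subsequence converging uniformly on each $K_N$. By \eqref{LY}, its image under $T_1$ is Cauchy. So $T_1$ is compact.

Complexify $\B$, and let $P$ be the spectral projection of $T_1$ for the eigenvalues of modulus at least $e^{-\Lambda}$. It has finite rank and commutes with $T_t$ for $t\ge1$. Writing $t=n+s$ with $n$ an integer and $s\in[1,2)$, we get $\|T_t(I-P)\|\le Ce^{-\Lambda t}$.

On the range of $P$, the matrices $S_s=T_{1+s}T_1^{-1}$, $s\ge0$, form a semigroup. It is continuous at $s=0$, because $T_{1+s}\phi(w)\to T_1\phi(w)$ as $s\downarrow0$, by continuity of paths and \eqref{growth}. So $S_s$ is a matrix exponential. Since $T_t=S_t$ on this range for $t\ge1$, the Jordan form gives \eqref{exp}.
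\end{proof}

\section{Yaglom limits and a Ruelle--Perron--Frobenius type theorem}

We first exclude oscillations in \eqref{exp} and prove Theorem \ref{yaglom}. Theorem \ref{rpf} is proved in Subsection \ref{s42}. The notion of accessibility used below is defined in Appendix \ref{appB}.

\subsection{Proof of Theorem \ref{yaglom}}

The next lemma is a form of the classical cyclicity of the peripheral spectrum of positive semigroups \cite{Na}. We give a direct proof, since $\lambda$ need not correspond to the spectral radius.

\begin{lemma}\label{noosc}
Let $\mu$ be a positive measure on $D$ with $\mu(\m)<\infty$. Suppose that for some $\lambda\in\R$ and some integer $k\ge0$,
\[
\mu_t:=t^{-k}e^{\lambda t}\mu T_t=\sum_\omega e^{i\omega t}\G_\omega+o(1)\qquad\text{in }\B^*,
\]
where the sum runs over finitely many real $\omega$. Then $\G_\omega=0$ for $\omega\ne0$. Moreover $\G_0$ is a positive measure, $\G_0(\m)<\infty$, and $\G_0T_t=e^{-\lambda t}\G_0$ for $t\ge0$.
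\end{lemma}

\begin{proof}
{\it Step 1: The coefficients are eigenmeasures.} Since $V^\gamma\in\B$, the numbers $\mu_t(V^\gamma)$ are bounded for large $t$. By \eqref{growth} and \eqref{tight}, the measures $\m\mu_t$ are then bounded and tight on $D$. The functional $\G_\omega$ is the limit of $S^{-1}\int_S^{2S}e^{-i\omega t}\mu_t\,dt$ as $S\to\infty$. By Prokhorov's theorem it is a complex measure, with $|\G_\omega|\le\G_0$ and $\G_0(\m)<\infty$.

The identity $\mu_tT_s=e^{-\lambda s}(1+s/t)^k\mu_{t+s}$ gives
\[
\G_\omega T_s=e^{(i\omega-\lambda)s}\G_\omega
\]
for $s\ge1$. The semigroup property extends this to $s\ge0$.

{\it Step 2: There is no oscillation.} Suppose that $\G_\omega\ne0$ for some $\omega\ne0$. Put $\G=\G_0/\G_0(D)$, and write $\G_\omega$ as a multiple of $g\G$ with $\|g\|_{L^\infty(\G)}=1$. Let $(x,y)$ have the law $e^{\lambda s}\G(dx)T_s(x,dy)$. Then $y$ has law $\G$, and $\E[g(x)\mid y]=e^{i\omega s}g(y)$. Consequently
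\[
\E\big[|g(x)-e^{i\omega s}g(y)|^2\bigm|y\big]\le1-|g(y)|^2.
\]
Fix $n\ge1$. Let $O=\{|g|\ge1-\e\}$, so that $\G(O)>0$, and put $\psi=\bar g^n\id_O$. For $\e$ small and all $s$,
\[
\operatorname{Re}\big(e^{-in\omega s}\,\E[g(x)^n\psi(y)]\big)\ge\big((1-\e)^{2n}-n\sqrt{2\e}\big)\G(O)\ge\G(O)/2.
\]
Choose a bounded Lipschitz $\psi'$ with $\G(|\psi-\psi'|)\le\G(O)/4$, and let
\[
q(s)=\E[g(x)^n\psi'(y)]=e^{\lambda s}(g^n\G)T_s\psi'.
\]
Then $q$ is bounded, and $\operatorname{Re}(e^{-in\omega s}q(s))\ge\G(O)/4$ for all $s$.

Apply \eqref{exp} with a fixed $\Lambda>\lambda$. A bounded exponential polynomial has no growing terms, so
\[
q(s)=\sum_{\operatorname{Re}z_j=\lambda}c_je^{(\lambda-z_j)s}+o(1).
\]
Averaging against $e^{-in\omega s}$ shows that $\lambda-in\omega$ is one of the $z_j$. This cannot hold for every $n$.
\end{proof}

\begin{lemma}\label{lower}
Let $O\subset D$ be open and bounded, with $\inf_O\varrho>0$, and accessible in $D$ from every point of $D$. Then $\liminf_{t\to\infty}t^{-1}\log\P_\mu(\tau>t)>-\infty$ for every initial law $\mu$ on $D$.
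\end{lemma}

\begin{proof}
By \eqref{b2} and \eqref{smooth}, there are $t_0>0$ and $N$ such that $T_{t_0}(x,K_N)\ge1/2$ for all $x\in O$. By accessibility and compactness, there are times $t_1,\dots,t_p$ and $c>0$ with $\sum_jT_{t_j}\id_O\ge2c$ on $K_N$. Thus
\[
\sum_{j\le p}T_{t_0+t_j}\id_O\ge c\id_O.
\]
Iterating $n$ times produces $p^n$ terms, each at most $\P_x(\tau>nt_0)$ at the point $x$. So $\P_x(\tau>nt_0)\ge(c/p)^n$ on $O$. Finally, $\mu T_s(O)>0$ for some rational $s$, and the Markov property concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yaglom}]
{\it Step 1: Items (1) and (2).} By \eqref{growth}, replacing $\mu$ by $\mu T_1$ reduces the proof to the case $\mu(\m)<\infty$. Suppose that the first alternative fails, and choose $\Lambda>0$ with $\limsup t^{-1}\log\P_\mu(\tau>t)>-\Lambda$. Then $\mu p_j\ne0$ in \eqref{exp} for some $j$ with $\operatorname{Re}z_j<\Lambda$.

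Let $\lambda$ be the least real part among these $z_j$. Let $k$ be the largest degree of $\mu p_j$ among those with $\operatorname{Re}z_j=\lambda$. The hypothesis of Lemma \ref{noosc} then holds, with some $\G_\omega\ne0$. The error is $O(1/t)$, and it is exponentially small if $k=0$. The lemma gives the stated estimate with $c\G=\G_0$.

Since $T_t\id\le1$, we have $\lambda\ge0$. If $\lambda=0$, then $\P_\G(\tau=\infty)=1$. This is impossible, because $\{U>0\}$ is accessible in $H$ from every point by Proposition \ref{control}. This proves (1).

A QSD with $\G(V)<\infty$ has $\G(\m)<\infty$ by \eqref{growth}. It is therefore an eigenvector of the compact operator $T_1^*$, with eigenvalue $e^{-\lambda}$. This proves (2).

{\it Step 2: Item (3).} The solution without noise satisfies
\begin{equation}\label{free}
\tfrac d{dt}\|w_t\|_s\le-\nu\|w_t\|_s+\|f\|_s,\qquad s\in\{0,-1\}.
\end{equation}
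Take $R'$ with $\|f\|_s/\nu<R'<R$. Started in $D$, this solution stays in $D$ and enters the set $O=\{\|w\|_s<R',\ \|w\|<\|f\|/\nu+1\}$. So Lemma \ref{lower} excludes the first alternative.

Now let $f=0$ and $\mu=\delta_0$. By \eqref{free}, every neighbourhood of $0$ is accessible in $D$ from every point. Since $\G$ is a QSD, it charges every such neighbourhood. The coefficient of $t^ke^{-\lambda t}$ in the expansion of $T_t\id$ is a continuous function, positive at $0$. For $x$ near $0$, the leading term of $\P_x(\tau>t)$ is therefore of this order or larger. By (1), $\liminf t^{-k}e^{\lambda t}\P_x(\tau>t)>0$ for these $x$. Fatou's lemma gives
\[
0<\liminf_{t\to\infty}t^{-k}e^{\lambda t}\P_\G(\tau>t)=\liminf_{t\to\infty}t^{-k}.
\]
Hence $k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{rpf}}\label{s42}

\begin{proof}
{\it Step 1: The spectral radius is positive.} In cases (a) and (b), Proposition \ref{control} shows that Lemma \ref{lower} applies with $O$ a small ball. In case (c) with $R\ge R_1:=\|f\|/\nu+1$, we use Theorem \ref{yaglom}(3). Since $\id\in\B$, the spectral radius of $T_1$ is positive in all cases. We write it as $e^{-\lambda}$. In case (c), $\P_0(\tau>t)$ increases with $R$, so $e^{-\lambda}\ge r_0>0$ with $r_0$ independent of $R\ge R_1$.

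{\it Step 2: Positivity of eigenfunctions.} We prove the following property.
\begin{itemize}
\item[(P)] If $h\in\B$, $h\ge0$, $h\ne0$ and $T_th=e^{-\lambda t}h$ for all $t$, then $h>0$ on $D$.
\end{itemize}
It is enough to show that $\{h>0\}$ is accessible in $D$ from every point. In cases (a) and (b) this is Proposition \ref{control}.

In case (c) we use the uniformity of \eqref{LY} in $R$, in the manner of Keller and Liverani \cite{KL}. Normalize $\|h\|_\B=1$ and apply \eqref{LY} with $\e=r_0/2$. We find $N$, independent of $R$, and a point $x_*$ with
\[
\|x_*\|_1\le N,\qquad h(x_*)\ge r_0/(2N).
\]
For large $R$ we have $\varrho=1$ on $\{\|x\|\le N+1\}$, so $\m$ is bounded there independently of $R$. By the H\"older bound, $h>0$ on the ball of radius $\e_0$ about $x_*$, with $\e_0>0$ independent of $R$ and $h$.

By \eqref{free} and \eqref{smooth}, the solution without noise from any point of $D$ stays in $D$ and enters a set $\{\|x\|_1\le N_0\}$, with $N_0$ independent of $R$. Cover the compact set $\{\|x\|_1\le N\}$ by finitely many open balls of radius $\e_0/2$. By Proposition \ref{control}, each of them is accessible in $H$ from every point of $\{\|x\|_1\le N_0\}$. By continuity and compactness, finitely many controls suffice, and the corresponding trajectories stay in a fixed bounded subset of $H$. That subset lies in $D$ once $R$ is large. One of the balls contains $x_*$ and so lies in $\{h>0\}$. This defines $R_0$ and proves (P).

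{\it Step 3: The leading term has rank one.} In \eqref{exp}, the least real part of the $z_j$ is $\lambda$. Let $k$ be the largest degree of the $p_j$ with $\operatorname{Re}z_j=\lambda$. Apply Lemma \ref{noosc} to each $\delta_w$, $w\in D$. It shows that $t^{-k}e^{\lambda t}T_t$ converges in norm to an operator $P\ne0$, and that each $\delta_wP$ is a non-negative multiple of a QSD of rate $\lambda$. Also $T_tP=e^{-\lambda t}P$.

Choose $w$ with $\delta_wP\ne0$, and let $\G$ be the normalization of this measure. Then $h=P\id$ is non-negative and non-zero, so $h>0$ by (P). Hence $Ph(w)>0$. On the other hand $Ph=\lim t^{-k}h$. So $k=0$. It follows that $P^2=P$, that $\G P=\G$, and that the convergence is exponentially fast.

Fix $z$ in the support of $\G$. Let $\phi=P\phi$ be real with $\phi(z)=0$. Then $P\phi^+\ge\phi^+$ and $\G(P\phi^+)=\G(\phi^+)$. By continuity, $P\phi^+(z)=\phi^+(z)=0$. Now (P) forces $P\phi^+=0$, so $\phi\le0$. The same argument for $-\phi$ gives $\phi=0$.

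Thus $P$ has rank one. Since $\G P=\G$, we get $P\phi=\G(\phi)h$ and $\G(h)=1$. We have shown that
\[
\|e^{\lambda t}T_t\phi-\G(\phi)h\|_\B\le Ce^{-\beta t}\|\phi\|_\B,\qquad t\ge1.
\]
Applying $T_1$ once more and using \eqref{growth} gives \eqref{gap}. The inequality $\lambda>0$ follows from Theorem \ref{yaglom}.

{\it Step 4: Uniqueness.} If $\mu(V)<\infty$, then \eqref{gap} gives $e^{\lambda t}\mu T_t\to\mu(h)\G$ exponentially fast, with $\mu(h)>0$. If $\mu$ is a QSD, this forces $\mu=\G$.

In case (c) it remains to remove the moment condition. For $s=0$, $V$ is bounded on $D$. For $s=-1$, put $y_t=w_t-\Pi w_t$. Before time $\tau$ we have $\|\Pi w_t\|\le CR$ and $\|y_t\|^2\le R\|y_t\|_1$. Therefore
\[
\tfrac12\tfrac d{dt}\|y_t\|^2=-\nu\|y_t\|_1^2-\la B(w_t,\Pi w_t),y_t\ra+\la f,y_t\ra\le-\nu R^{-2}\|y_t\|^4+C_R\|y_t\|.
\]
So on $\{\tau>1\}$, $\|w_1\|$ is bounded by a constant independent of the initial vorticity. For every initial law $\mu$, the measure $\mu T_1$ thus has bounded support. It is non-zero because $T_1h>0$, and the previous argument applies to it.
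\end{proof}

\appendix

\section{A priori estimates of solutions}\label{appA}

Equation \eqref{NS} has a unique solution for each $w\in H$ and each continuous path $W$ with $W_0=0$. On bounded time intervals, the solution depends continuously on $(w,W)$ in the uniform norm, and differentiably on $w$ and on Cameron--Martin shifts of $W$; see \cite{KS,HM06}. Its derivative in the direction $(\xi,\int_0^\cdot v)$ is the solution of
\[
\partial_t\rho=\nu\Delta\rho-\widetilde B(w_t,\rho)+Qv,\qquad\rho_0=\xi.
\]
We write it as $\rho_t=J_{0,t}\xi+A_tv$, where $J_{s,t}$ is the propagator and $A_tv=\int_0^tJ_{s,t}Qv(s)\,ds$. Put $\widehat w_t=w_t-QW_t$ and
\[
M=1+\sup_{t\le2}(\|w_t\|+|W_t|)+\Big(\int_0^2\|w_t\|_1^2\,dt\Big)^{1/2}.
\]

\begin{proposition}\label{bounds}
There is $\eta_0>0$ such that the following hold for $0<t\le2$.
\begin{enumerate}
\item For $0<\eta'\le\eta_0$ and $p>0$,
\begin{equation}\label{expmom}
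\E e^{\eta'\|w_t\|^2}\le C\exp(\eta'e^{-\nu t}\|w\|^2),\qquad\E\exp(pM^{4/3})\lesssim1.
\end{equation}
\item For each integer $k\ge1$ there is $n_k$ such that
\begin{equation}\label{smooth}
\|w_t\|_k\le C_kM^{n_k}t^{-k/2}.
\end{equation}
\item For $\xi\in H$ and $v\in L^2([0,2];\R^d)$,
\begin{equation}\label{lin}
\|J_{0,t}\xi+A_tv\|\le Ce^{CM^{4/3}}(\|\xi\|+\|v\|_{L^2}).
\end{equation}
\item Let $w^n\rightharpoonup w$ and $\xi^n\rightharpoonup\xi$ weakly in $H$, and let $W^n\to W$ uniformly. Then $J^n_{0,1}\xi^n+A^n_1v\to J_{0,1}\xi+A_1v$ strongly in $H$, where $J^n,A^n$ are taken at $(w^n,W^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use two standard estimates, see \cite{HM06} and \cite[Appendix B]{LL}. One is the first bound in \eqref{expmom}. The other is that, for small $\eta'$,
\[
\E\exp\Big(\eta'\sup_{t\ge0}\Big(\|w_t\|^2+\nu\int_0^t\|w_s\|_1^2\,ds-Ct\Big)\Big)\le Ce^{\eta'\|w\|^2}.
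\]
It gives $\E e^{\eta_0M^2}\le Ce^{C\|w\|^2}$ for small $\eta_0$. The second bound in \eqref{expmom} follows by the inequalities of Young and Jensen.

(2) The product rule in Sobolev spaces and interpolation give
\[
\|B(w,w)\|_{k-1}\le C\|w\|_{1/2}\|w\|_k\le C\|w\|^{2-\vartheta}\|w\|_{k+1}^\vartheta,\qquad\vartheta=\tfrac{2k+1}{2k+2}<1.
\]
So $Y=\|\widehat w\|_k^2$ satisfies $Y'+\nu\|\widehat w\|_{k+1}^2\le CM^n$ for some $n$. By interpolation, $\|\widehat w\|_{k+1}^2\ge cM^{-2/k}Y^{1+1/k}$. Comparison with the resulting differential equation gives \eqref{smooth}.

(3) We have $\la B(w,\rho),\rho\ra=0$ and
\[
|\la B(\rho,w),\rho\ra|\le C\|w\|_1\|\rho\|_{1/2}\|\rho\|\le\tfrac\nu2\|\rho\|_1^2+C\|w\|_1^{4/3}\|\rho\|^2.
\]
Gronwall's lemma gives \eqref{lin}, and the same bound for the norm of $\rho$ in $L^2(0,2;H^1)$.

(4) The energy estimate for $\widehat w$ bounds $M$ along the sequence. By the Aubin--Lions lemma, the solutions and their linearizations are precompact in $L^2(0,1;H)$. This suffices to pass to the limit in both equations, and uniqueness identifies the limits. Hence $\rho^n_1\rightharpoonup\rho_1$. By \eqref{smooth} and the $H^1$ energy estimate on $[1/2,1]$, the sequence $\rho^n_1$ is bounded in $H^1$. So it converges strongly in $H$.
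\end{proof}

\section{Non-degeneracy and irreducibility}\label{appB}

\subsection{Dense range of the Malliavin derivative}

The following fact is due to Mattingly and Pardoux \cite{MP}. We include a short version of their argument that allows for the force $f$.

\begin{proposition}\label{dense}
For each $w\in H$, almost surely, $A_1$ has dense range in $H$.
\end{proposition}

\begin{proof}
Fix a rational $s\in(0,1)$. By Blumenthal's law, $u^{-1/2}(W_{s+u}-W_s)$ almost surely visits every rational ball for arbitrarily small $u>0$. We may therefore fix a path such that, for all rational $s\in(0,1)$ and all $c\in\R^d\setminus\{0\}$, the increment $c\cdot(W_{s+u}-W_s)$ is not $O(u)$.

Let $\psi$ be orthogonal to the range of $A_1$, and put $\ell_s(e)=\la\psi,J_{s,1}e\ra$. Then $\ell_s$ vanishes on $E$ for all $s$. For smooth $e$ and $s\in(0,1)$,
\[
\tfrac d{ds}\ell_s(e)=-\ell_s\big(\nu\Delta e-\widetilde B(w_s,e)\big).
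\]
Suppose that $e$ is a trigonometric polynomial with $\ell_s(e)=0$ for all $s$. Let $q_1,\dots,q_d$ be the columns of $Q$. Then
\[
\ell_s\big(\nu\Delta e-\widetilde B(\widehat w_s,e)\big)=\sum_iW^i_s\,\ell_s\big(\widetilde B(q_i,e)\big).
\]
By \eqref{smooth}, the left side and the coefficients of the $W^i_s$ are locally Lipschitz on $(0,1)$. By the choice of the path, the coefficients vanish at rational $s$, hence for all $s$.

It follows from \eqref{Hor} and \eqref{bracket}, by induction, that $\ell_s$ vanishes on all trigonometric polynomials. Letting $s\to1$ gives $\psi=0$.
\end{proof}

\subsection{Irreducibility under a constraint}

An open set $O\subset D$ is \emph{accessible in $D$ from $w$} if, for some $t>0$ and some continuous path $W$, the solution from $w$ stays in $D$ on $[0,t]$ and ends in $O$. The time $t$ can be taken rational. By continuity and the full support of the Wiener measure, $T_t(\cdot,O)$ is then bounded below by a positive constant near $w$.

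\begin{proposition}\label{control}
Let $D$ be $H$, or a half-space or the exterior of an energy ball as in \eqref{domains}. Then every non-empty open subset of $D$ is accessible in $D$ from every point of $D$.
\end{proposition}

\begin{proof}
We follow the saturation method of \cite{AS}, in the scaling form of \cite{GHM}, and keep track of the constraint. The solution without noise is smooth at positive times, so we may start from smooth points. Controls are concatenated using continuity in the initial condition.

{\it Step 1: Two elementary motions.} Suppose that a smooth $y$ satisfies
\[
\partial_sy=\nu\Delta y-B(y,y)+f+Qv+\mathcal R\qquad\text{on }[0,\delta].
\]
By the energy estimate, the solution from $y_0$ driven by $\int_0^\cdot v$ stays within distance $\exp(\int_0^\delta\|\nabla y\|_\infty ds)\int_0^\delta\|\mathcal R\|ds$ of $y$. For smooth $w$ and $\zeta$ we use two choices.
\begin{enumerate}
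\item[(i)] $y_s=w+sg/\delta$ with $g\in E$ and $Qv=g/\delta$. Here $\mathcal R=O(1)$.
\item[(ii)] $y_s=w+\delta^{-1/2}\zeta-sB(\zeta,\zeta)/\delta$ with $v=0$. Here $\mathcal R$ and $\nabla y$ are $O(\delta^{-1/2})$.
\end{enumerate}
In both cases the distance tends to $0$ as $\delta\to0$.

{\it Step 2: Half-spaces.} Let $\ell$ be a continuous linear functional on $H$, and let $g\in E$ satisfy $\ell(g)=1$. Let $\mathcal S$ be the set of smooth $\xi$ with the following property: for all smooth $w$ and all $\e>0$, one can steer $w$ to within $\e$ of $w+\xi$ while keeping
\begin{equation}\label{constraint}
\ell(w_s)\le\max\{\ell(w),\ell(w+\xi)\}+\e.
\end{equation}
By (i), $E\subset\mathcal S$.

To prove that $\xi\in\mathcal S$, it is enough to achieve $\ell(w_s)\le\ell(w)+L+\e$, with some $L\ge0$ independent of $w$ and $\e$. Indeed, one can then move by $-Lg$, by $\xi$ and by $Lg$ in turn, and this satisfies \eqref{constraint}. In particular $\mathcal S$ is closed under addition.

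Suppose that $\R\zeta\subset\mathcal S$. Changing the sign of $\zeta$ if necessary, assume $\ell(\zeta)\le0$. Move by $\delta^{-1/2}\zeta$, apply (ii), and then move by $-\delta^{-1/2}\zeta$. For small $\delta$ this ends near $w-B(\zeta,\zeta)$, and throughout
\[
\ell(w_s)\le\ell(w)+|\ell(B(\zeta,\zeta))|+\e.
\]
So $-B(\zeta,\zeta)\in\mathcal S$. If $E_k,E_l\subset\mathcal S$, take $\zeta=e+e'$ with $e\in E_k$ and $e'\in E_l$. Then $B(\zeta,\zeta)=\widetilde B(e,e')$, and so $\operatorname{span}\widetilde B(E_k,E_l)\subset\mathcal S$.

By \eqref{Hor} and \eqref{bracket}, $\mathcal S$ contains all trigonometric polynomials. This proves the proposition for half-spaces. It follows for $D=H$, since any two points lie in a common half-space.

{\it Step 3: Exterior of a ball.} The domain $D$ contains a half-space $D_0=\{\la g,w\ra<c\}$ with $g\in E\setminus\{0\}$. For each $w$, the slice $(w+E)\cap D$ is the complement in $w+E$ of a compact convex set, possibly empty. It is therefore connected, and it meets $D_0$. By (i), the solution can follow any polygonal path in such a slice as closely as we wish. So we move from the starting point into $D_0$, use Step 2 to approach the slice of a smooth point of the target set, and follow that slice to the target.
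\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} Z.~P. Adams, Quasi-ergodicity of transient patterns in stochastic reaction-diffusion equations, Electron. J. Probab. 29 (2024).
\bibitem{AS} A. Agrachev, A. Sarychev, Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing, Comm. Math. Phys. 265 (2006).
\bibitem{BGNW} T. Batisse, A. Guillin, B. Nectoux, L. Wu, On some topological and spectral properties of kinetic Langevin processes driven by L\'evy noises, arXiv:2604.05598.
\bibitem{BCOV} M. Bena\"im, N. Champagnat, W. O\c cafrain, D. Villemonais, Degenerate processes killed at the boundary of a domain, Ann. Probab. 53 (2025).
\bibitem{Bi} J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions, Z. Wahrsch. Verw. Gebiete 56 (1981).
\bibitem{CSV} N. Champagnat, \'E. Strickler, D. Villemonais, Uniform Wasserstein convergence of penalized Markov processes, arXiv preprint (2023).
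\bibitem{CV} N. Champagnat, D. Villemonais, General criteria for the study of quasi-stationarity, Electron. J. Probab. 28 (2023).
\bibitem{CV2} N. Champagnat, D. Villemonais, Quasi-stationary distributions in reducible state spaces, arXiv preprint (2022).
\bibitem{CMS} P. Collet, S. Mart\'inez, J. San Mart\'in, Quasi-Stationary Distributions, Springer, 2013.
\bibitem{GHM} N. Glatt-Holtz, D. Herzog, J. Mattingly, Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations, Ann. PDE 4 (2018).
\bibitem{GNW} A. Guillin, B. Nectoux, L. Wu, Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems, J. Eur. Math. Soc. 26 (2024).
\bibitem{HM06} M. Hairer, J. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006).
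\bibitem{HM08} M. Hairer, J. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations, Ann. Probab. 36 (2008).
\bibitem{Hof} B. Hof, J. Westerweel, T. Schneider, B. Eckhardt, Finite lifetime of turbulence in shear flows, Nature 443 (2006).
\bibitem{JNPS} V. Jak\v si\'c, V. Nersesyan, C.-A. Pillet, A. Shirikyan, Large deviations and mixing for dissipative PDEs with unbounded random kicks, Nonlinearity 31 (2018).
\bibitem{KL} G. Keller, C. Liverani, Stability of the spectrum for transfer operators, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).
\bibitem{KS} S. Kuksin, A. Shirikyan, Mathematics of Two-Dimensional Turbulence, Cambridge University Press, 2012.
\bibitem{LRR} T. Leli\`evre, M. Ramil, J. Reygner, Quasi-stationary distribution for the Langevin process in cylindrical domains, part I, Stochastic Process. Appl. 144 (2022).
\bibitem{LL} R. Liu, K. Lu, Large deviations for 2D stochastic Navier--Stokes equations driven by a periodic force and a degenerate noise, arXiv preprint (July 2023).
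\bibitem{MP} J. Mattingly, \'E. Pardoux, Malliavin calculus for the stochastic 2D Navier--Stokes equation, Comm. Pure Appl. Math. 59 (2006).
\bibitem{Na} R. Nagel (ed.), One-parameter Semigroups of Positive Operators, Lecture Notes in Math. 1184, Springer, 1986.
\bibitem{NPX} V. Nersesyan, X. Peng, L. Xu, Large deviations principle via Malliavin calculus for the Navier--Stokes system driven by a degenerate white-in-time noise, arXiv:2201.12977.
\bibitem{WHZ} X. Wang, J. Huang, J. Zhang, Large deviation principle for occupation measures of the 2D stochastic Boussinesq equations with highly degenerate noise, arXiv:2611.40466.
\end{thebibliography}

\end{document}
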